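# The exact domain of validity of the first trace formula for Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hryniv and Mykytyuk proved that the first Faddeev–Zakharov trace formula holds for all real $q\in L^1(\mathbb R)$, and that its spectral ingredients depend continuously on $q\in L^1$. We prove the formula for every semibounded operator with potential in $H^{-1}_{\rm loc}(\mathbb R)$, with no decay assumption, whenever its spectral side is not $\infty-\infty$. Both spectral terms are finite if and only if $q$ is an integrable function plus the derivative of a square integrable function. We give a two-sided estimate on this space and show that its norm topology is exactly the one detected by the spectral data and local convergence. As a consequence, KdV is globally well posed in this space and conserves every term of the formula.

## 1. Introduction

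### 1.1. Previous results

All potentials are real. For $q\in L^1(\mathbb R)$, let $-\kappa_j^2$ be the negative eigenvalues of $-d^2/dx^2+q$, let $r$ be the reflection coefficient, and put
$$
h(k;q)=-\log(1-|r(k)|^2),\qquad K(q)=\sum_j\kappa_j,\qquad Z(q)=\frac1\pi\int_{\mathbb R}h(k;q)\,dk .
$$
The first trace formula is
$$
\int_{\mathbb R}q\,dx=Z(q)-4K(q).\tag{1.1}
$$
Zakharov and Faddeev [ZF] proved it for Schwartz potentials, and Gesztesy and Holden [GH] for $(1+|x|)^\varepsilon q\in L^1$. The best general result I know is that of Hryniv and Mykytyuk [HM]: formula (1.1) holds for all $q\in L^1$, and the maps $q\mapsto(\kappa_j)\in\ell^1$ and $q\mapsto h\in L^1$ are continuous on $L^1$.

Several related results go beyond $L^1$.

* For $q=u'+u^2$ with $u\in L^2$ there is no negative spectrum, and (1.1) becomes the nonlinear Plancherel identity for Dirac and Krein systems; see [De]. Kappeler, Perry, Shubin and Topalov [KPST] showed that these are exactly the potentials in the space $X$ below whose operator is nonnegative. They also introduced a regularized integral of $q$.
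* Damanik and Remling [DR, Theorem 2.1] showed that a locally integrable $q$ lies in $X$ if $K(q)+K(-q)<\infty$. Under this hypothesis on two operators, they also showed that an $L^1$ perturbation removes the negative spectrum.
* For Jacobi matrices, Simon and Zlatoš [SZ] proved that if two of the three terms of the $C_0$ sum rule are finite, then so is the third, and the rule holds. Killip and Simon [KS] used a higher trace formula to characterize the spectral measures of $L^2$ potentials.

### 1.2. Definitions

For $q\in H^{-1}_{\rm loc}(\mathbb R)$ and compactly supported $f\in H^1$, written $f\in H^1_c$, put
$$
\mathfrak t_q[f]=\int|f'|^2+\langle q,|f|^2\rangle .
$$
For open $I\subset\mathbb R$, let $\lambda_j(q;I)$ be the min–max values of $\mathfrak t_q[f]/\|f\|_2^2$ on $H^1_c(I)$. Set
$$
\kappa_j(q;I)=\sqrt{\max\{-\lambda_j(q;I),0\}},\qquad K(q;I)=\sum_{j\ge1}\kappa_j(q;I)\in[0,\infty].
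$$
We omit $I$ when $I=\mathbb R$. We call $q$ *semibounded* if $\lambda_1(q)>-\infty$. This is automatic when $K(q)<\infty$.

A *splitting* of $q$ is a real pair $(u,v)\in L^2_{\rm loc}\times L^1_{\rm loc}$ with $q=u'+u^2+v$. One always exists: take a primitive $u$ of $q$ and $v=-u^2$. With $f^{[1]}=f'-uf$, the equation $-f''+qf=zf$ for $f\in H^1_{\rm loc}$ is equivalent to
$$
f'=uf+f^{[1]},\qquad (f^{[1]})'=-uf^{[1]}+(v-z)f.\tag{1.2}
$$

For semibounded $q$, let $\psi_\pm$ be the Weyl solutions, square integrable at $\pm\infty$, and let $m_\pm(x,z)=\pm\psi_\pm^{[1]}(x,z)/\psi_\pm(x,z)$. For a.e. $k\in\mathbb R$ define
$$
h(k;q)=\log\frac{|m_++m_-|^2}{4\operatorname{Im}m_+\operatorname{Im}m_-}\in[0,\infty],\qquad m_\pm=m_\pm(x,k^2+i0),\tag{1.3}
$$
and put $Z(q)=\pi^{-1}\int_{\mathbb R}h\,dk$. This corresponds to the standard formula $|r|=|m_++\overline{m_-}|/|m_++m_-|$. We check in §2 that $h$ depends neither on $x$ nor on the splitting, and that it is the usual function when $q\in L^1$.

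Fix an even $\phi\in C_c^\infty(\mathbb R)$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Put $\phi_R(x)=\phi(x/R)$ and
$$
[q]=\lim_{R\to\infty}\langle q,\phi_R^2\rangle ,
$$
when the limit exists in $[-\infty,\infty]$. For $g\in L^1_{\rm loc}$,
$$
\int g\,\phi_R^2=\int_R^\infty\Big(\int_{-t}^tg\Big)\,d\nu_R(t),\qquad d\nu_R=-(\phi_R^2)'\,dt,\tag{1.4}
$$
and $\nu_R$ is a probability measure on $[R,\infty)$. So $[q]$ extends the improper integral.

Finally, define the Banach space
$$
X=\{u'+w:\ u\in L^2,\ w\in L^1\},\qquad \|q\|_X=\inf_{q=u'+w}\big(\|u\|_2+\|w\|_1\big).
$$
Equivalently, $q\in X$ if and only if $q$ has a splitting in $L^2\times L^1$. We put
$$
N(q)=\inf\{\|u\|_2^2+\|v\|_1:\ q=u'+u^2+v\}.
$$
Besides $L^1$, the space $X$ contains all finite signed measures and all compactly supported $H^{-1}$ distributions. It also contains the Wigner–von Neumann type potentials $(1+|x|)^{-\alpha}\sin x$ with $\alpha>1/2$, and unbounded potentials such as $e^x\sin e^{2x}$.

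### 1.3. New results

**Theorem 1 (the trace formula without decay).** *Let $q\in H^{-1}_{\rm loc}(\mathbb R)$ be semibounded, and suppose that at least one of $K(q)$, $Z(q)$ is finite. Then $[q]$ exists in $[-\infty,\infty]$, and*
$$
[q]=Z(q)-4K(q).
$$
*In particular, if two of $[q]$, $K(q)$, $Z(q)$ are finite, then so is the third.*

**Theorem 2 (the exact class).** *A potential $q\in H^{-1}_{\rm loc}(\mathbb R)$ is semibounded with $K(q)+Z(q)<\infty$ if and only if $q\in X$. In that case*
$$
N(q)\le Z(q)+4K(q)\le 6N(q).\tag{1.5}
$$
*Moreover, there are $u\in L^2$ and a measure $\mu\ge0$ such that*
$$
q=u'+u^2-\mu,\qquad \|u\|_2^2\le Z(q),\qquad \mu(\mathbb R)\le4K(q).\tag{1.6}
$$

The constants in (1.6) and in the left inequality of (1.5) are optimal. The constant $6$ is not claimed to be.

**Theorem 3 (the exact topology).** *For $q_n,q\in X$ the following are equivalent.*

1. *$q_n\to q$ in $X$.*
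2. *$q_n\to q$ in $H^{-1}_{\rm loc}$, $(\kappa_j(q_n))_j\to(\kappa_j(q))_j$ in $\ell^1$, and $h(\cdot\,;q_n)\to h(\cdot\,;q)$ in $L^1$.*
3. *$q_n\to q$ in $H^{-1}_{\rm loc}$ and $Z(q_n)+4K(q_n)\to Z(q)+4K(q)$.*

Since $\|q\|_X\le\|q\|_1$, these theorems contain the theorem of [HM].

**Corollary 4.** *The solution map of the KdV equation $\partial_tq=-q'''+6qq'$ extends from Schwartz data to a jointly continuous flow $\mathbb R\times X\to X$. This flow conserves $[q]$, every $\kappa_j(q)$, and $h(\cdot\,;q)$.*

Combining semicontinuity with a step-by-step sum rule is the strategy of [KS, SZ]. Two further ingredients are needed here. Proposition 4.2 is a local trace inequality that requires no decay. Proposition 5.1 uses an obstacle problem to remove the negative spectrum by adding a measure of mass at most $4K(q)$. It is a sharp form of the removal result of [DR], with no hypothesis on $-q$.

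## 2. Preliminaries

**Weyl theory.** For any splitting, $\mathfrak t_q[f]=\int(|f^{[1]}|^2+v|f|^2)$. If $\psi$ is a real solution of (1.2) with $z=\lambda\in\mathbb R$, and $g$ is real and smooth, we have Jacobi's identity
$$
\big((g\psi)^{[1]}\big)^2+(v-\lambda)(g\psi)^2=g'^2\psi^2+\big(g^2\psi\psi^{[1]}\big)'.\tag{2.1}
$$
Let $q$ be semibounded, $\lambda<\lambda_1(q)$ and $\psi\in L^2(\mathbb R)$. Then (2.1) gives $(\lambda_1-\lambda)\|\phi_R\psi\|_2^2\le\|\phi_R'\psi\|_2^2\to0$, so $\psi=0$. Hence the minimal operator has deficiency indices zero, and both endpoints are limit point.

We use the standard Weyl theory for (1.2), for which see [EGNT]. In particular, $m_\pm(x,\cdot)$ are Herglotz functions, that is, analytic maps $\mathbb C_+\to\mathbb C_+$. They continue analytically to the real interval below the spectrum of the corresponding half-line Dirichlet operator, where they are real and increasing. This interval contains $(-\infty,\lambda_1(q))$.

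**The function $h$.** Let $d$ be the hyperbolic distance on $\mathbb C_+$, and define $D\ge0$ by
$$
D(a,b)^2=\log\frac{|a-\bar b|^2}{4\operatorname{Im}a\operatorname{Im}b}=2\log\cosh\frac{d(a,b)}2 .
$$
The function $t^{-2}\log\cosh t=\int_0^1t^{-1}\tanh(ts)\,ds$ is decreasing for $t>0$. Thus $\sqrt{\log\cosh t}$ is increasing and subadditive, and $D$ is an $SL_2(\mathbb R)$-invariant metric.

Where $h$ is finite, (1.3) reads
$$
\sqrt h=D(m_+,-\overline{m_-}).\tag{2.2}
$$
At real energy, changing $x$ applies the same element of $SL_2(\mathbb R)$ to both arguments. Changing the splitting adds the same real number to both, because the difference of the two functions $u$ is locally absolutely continuous. So $h$ is well defined.

For $q\in L^1$ and $k>0$, let $e_\pm$ be the Jost solutions and $1/a$ the transmission coefficient. Then $\operatorname{Im}m_\pm=k/|e_\pm|^2$ and $|m_++m_-|=2k|a|/|e_+e_-|$. Thus $h=\log|a|^2=-\log(1-|r|^2)$.

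**Min–max.** If $I_n\uparrow I$, then $K(q;I_n)\uparrow K(q;I)$. For disjoint open sets $I,J$,
$$
K(q;I)+K(q;J)=K(q;I\cup J)\le K(q).\tag{2.3}
$$

**The space $X$.** It embeds continuously in $H^{-1}$, and $C_c^\infty$ is dense in it. We need three more facts.

(X1) If $q=u'+w$ with $u\in L^2$ and $w\in L^1$, then $[q]=\int w$, because $\|(\phi_R^2)'\|_2\to0$. Hence $|[q]|\le\|q\|_X$.

(X2) A finite measure $\mu$ can be written as $g'+w$, with $\|w\|_1\le|\mu|(\mathbb R)$ and $\|g\|_2$ arbitrarily small. Indeed, take $g=\mu*\big((1-x/\delta)1_{(0,\delta)}\big)$ and $w=\mu*\delta^{-1}1_{(0,\delta)}$ with $\delta$ small. Hence $\|\mu\|_X\le|\mu|(\mathbb R)$.

(X3) For distributions supported in a fixed compact interval, convergence in $H^{-1}$ implies convergence in $X$. Indeed, after subtracting a multiple of a fixed bump function, such a distribution has a compactly supported $L^2$ primitive, which depends on it continuously.

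**A Hardy space fact.** An analytic function on $\mathbb C_+$ with bounded imaginary part lies in $H^2$ after conformal mapping to the disc. This gives:

(P) If $L$ is analytic on $\mathbb C_+$ and $|\operatorname{Im}L|\le\pi$, then $\operatorname{Re}L$ is the Poisson integral of its boundary values. Their norm in $L^2(\omega)$, where $d\omega=dE/(\pi(1+E^2))$, is at most $|\operatorname{Re}L(i)|+\pi$.

The next lemma is classical; for $I=\mathbb R$ it is in [KPST].

**Lemma 2.1.** *Let $q\in H^{-1}_{\rm loc}(\mathbb R)$, and let $I$ be an open interval. The following are equivalent:*

(a) *$\mathfrak t_q\ge0$ on $H^1_c(I)$;*

(b) *$-f''+qf=0$ has a nontrivial solution $f\ge0$ on $I$;*

(c) *$q=u'+u^2$ on $I$ for some real $u\in L^2_{\rm loc}(I)$.*

*Proof.* (b)⇒(c). Take any splitting $(u_0,v_0)$ and a primitive $U$ of $u_0$. Since $(e^{-U}f)'=e^{-U}f^{[1]}$, a nontrivial real solution changes sign at each zero. Hence $f>0$, and $u=f'/f$ works.

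(c)⇒(a). We have $\mathfrak t_q[f]=\|f'-uf\|_2^2$.

(a)⇒(b). A nontrivial real solution cannot vanish at two points $a<b$ of $I$. Otherwise $f1_{[a,b]}$ would have zero energy, hence minimize $\mathfrak t_q$ and solve the equation, contradicting uniqueness for (1.2). Take solutions that vanish at points $a_n\downarrow\inf I$ and are positive in $I$ to the right of $a_n$. Normalize their Cauchy data at a fixed point to be unit vectors. A subsequence converges to the required solution. ∎

## 3. Continuity and semicontinuity

Let $(u,v)\in L^2\times L^1$ be a splitting of $q\in X$, and write $v_-=\max\{-v,0\}$. The inequality $|a-b|^2\ge\frac49|a|^2-\frac45|b|^2$ gives, pointwise,
$$
|f^{[1]}|^2+v|f|^2\ge\tfrac49\big(|f'|^2-W|f|^2\big),\qquad W=\tfrac95u^2+\tfrac94v_-\in L^1.\tag{3.1}
$$
Hence $\kappa_j(q)\le\frac23\kappa_j(-W)$. The Hundertmark–Lieb–Thomas inequality [HLT] states that $K(-W)\le\frac12\int W$ for $0\le W\in L^1$. Therefore
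$$
K(q)\le\tfrac35\|u\|_2^2+\tfrac34\|v_-\|_1 .\tag{3.2}
$$

**Lemma 3.1.** *The map $X\ni q\mapsto(\kappa_j(q))_j\in\ell^1$ is continuous.*

*Proof.* Let $q_n\to q$ in $X$. We have
$$
|\langle q,|f|^2\rangle|\le\|q\|_X\big(2\|f\|_\infty\|f'\|_2+\|f\|_\infty^2\big),\qquad\|f\|_\infty^2\le\|f\|_2\|f'\|_2 .
$$
Thus $\mathfrak t_q[f]+C\|f\|_2^2\ge\frac12\|f\|_{H^1}^2$ for some $C$, and $|\mathfrak t_{q_n}[f]-\mathfrak t_q[f]|\le3\|q_n-q\|_X\|f\|_{H^1}^2$. By min–max, $\kappa_j(q_n)\to\kappa_j(q)$ for each $j$.

Choose splittings $(u_n,v_n)\to(u,v)$ in $L^2\times L^1$. The functions $W_n$ from (3.1) converge in $L^1$. So every subsequence has a further subsequence with $W_n\le W_*$ for some $W_*\in L^1$. Along it, $\kappa_j(q_n)\le\kappa_j(-W_*)$, which is summable in $j$. Dominated convergence finishes the proof. ∎

**Lemma 3.2.** *Let $q_n$ and $q$ be semibounded, with $q_n\to q$ in $H^{-1}_{\rm loc}$. For every $j$, every open $I$ and every Borel set $B\subset\mathbb R$,*
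$$
\kappa_j(q;I)\le\liminf_n\kappa_j(q_n;I),\qquad \int_Bh(k;q)\,dk\le\liminf_n\int_Bh(k;q_n)\,dk .
$$

*Proof.* The first claim holds because the forms converge on each finite-dimensional subspace of $H^1_c(I)$.

For the second, choose primitives $u_n\to u$ in $L^2_{\rm loc}$ and use the splittings $(u_n,-u_n^2)$. The coefficients of (1.2) converge in $L^1_{\rm loc}$, so the Weyl discs on each bounded interval converge. Since $q$ is limit point, $m_{\pm,n}(0,z)\to m_\pm(0,z)$ for $z\in\mathbb C_+$.

For $\delta>0$ put $F=m_++m_-+2i\delta$ and
$$
H^\delta=\log\frac{|F|^2}{4(\operatorname{Im}m_++\delta)(\operatorname{Im}m_-+\delta)}
=\log\Big(1+\frac{|m_++\overline{m_-}|^2}{4(\operatorname{Im}m_++\delta)(\operatorname{Im}m_-+\delta)}\Big).
$$
Define $F_n$ and $H_n^\delta$ likewise. The boundary values of $m_++m_-$ are nonzero a.e., so $H^\delta(k^2+i0)\uparrow h(k;q)$ a.e. as $\delta\downarrow0$. The same holds for each $q_n$.

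Write $\mathcal P$ for the Poisson integral. By (P), $\log|F_n|$ is the Poisson integral of its boundary values. By the Herglotz representation and Jensen's inequality, $\log(\operatorname{Im}m_{\pm,n}+\delta)$ is at least the Poisson integral of its boundary values. Hence
$$
H_n^\delta\le\mathcal P[H_n^\delta(\cdot+i0)]\quad\text{on }\mathbb C_+ .
$$
Also $0\le H_n^\delta\le2\log|F_n|-2\log(2\delta)$. So by (P), the functions $H_n^\delta(\cdot+i0)$ are bounded in $L^2(\omega)$.

By evenness and monotone convergence, we may assume that $B$ is relatively compact in $(0,\infty)$. Pass to a subsequence realizing the lower limit, along which $H_n^\delta(\cdot+i0)$ converges weakly in $L^2(\omega)$ to some $G$. Then $H^\delta\le\mathcal P[G]$ on $\mathbb C_+$, so $H^\delta(\cdot+i0)\le G$ a.e. Consequently
$$
\int_BH^\delta(k^2+i0)\,dk\le\lim_n\int_BH_n^\delta(k^2+i0)\,dk\le\liminf_n\int_Bh(k;q_n)\,dk .
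$$
Now let $\delta\downarrow0$. ∎

Approximate $q\in X$ by $C_c^\infty$ potentials, for which (1.1) is classical [ZF]. Then (X1) and Lemmas 3.1 and 3.2 give
$$
0\le Z(q)\le[q]+4K(q)<\infty\qquad(q\in X).\tag{3.3}
$$

## 4. A local trace inequality

For $p>0$ put
$$
\Delta_p(F)=\log|F(-p^2)|-\frac1\pi\int_{\mathbb R}\frac{p}{k^2+p^2}\log|F(k^2+i0)|\,dk .
$$
This quantity is additive over products.

**Lemma 4.1.** *Let $b\ge0$, and let $F$ be a Herglotz function that is analytic and negative on $(-\infty,-b^2)$. For $p>b$ the integral above converges absolutely, and*
$$
-\log\frac{p+b}{p-b}\le\Delta_p(F)\le0 .
$$

*Proof.* The exponential Herglotz representation gives
$$
\log(-F(z))=C-\int_{-b^2}^\infty\Big(\frac1{E-z}-\frac E{1+E^2}\Big)\eta(E)\,dE,\qquad C\in\mathbb R,\quad0\le\eta\le1 .
$$
Write the right side as $L_+(z)+L_-(z)$, where
$$
L_-(z)=-\int_{-b^2}^0\frac{\eta(E)}{E-z}\,dE=\int_0^b\frac{2s\,\eta(-s^2)}{s^2+z}\,ds .
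$$
The function $L_+$ is analytic on $\mathbb C\setminus[0,\infty)$, with $L_+(\bar z)=\overline{L_+(z)}$ and $|\operatorname{Im}L_+|\le\pi$. By (P), applied to $k\mapsto L_+(k^2)$, it contributes zero to $\Delta_p(F)$.

For $L_-$ we use $\frac1\pi\int\frac p{k^2+p^2}\frac{2s}{s^2+k^2}\,dk=\frac2{p+s}$ and Tonelli's theorem:
$$
\Delta_p(F)=\int_0^b\eta(-s^2)\Big(\frac{2s}{s^2-p^2}-\frac2{p+s}\Big)ds=-\int_0^b\eta(-s^2)\frac{2p}{p^2-s^2}\,ds .
$$
The claim follows from $0\le\eta\le1$. ∎

**Proposition 4.2.** *Let $q$ be semibounded, let $(u,v)$ be any splitting, and let $x<y$ and $c\ge0$. Suppose that for $J=(-\infty,x)$ and for $J=(y,\infty)$,*
$$
\int_J\big(|f^{[1]}|^2+v|f|^2\big)\ge-c^2\int_J|f|^2\qquad\text{for all }f\in H^1_c(\mathbb R).\tag{4.1}
$$
*Then*
$$
\int_x^y(u^2+v)+4K(q;(x,y))\le Z(q)+8c .\tag{4.2}
$$

*Proof.* We may assume $Z(q)<\infty$. Write $\ell=y-x$ and $z=k^2$ with $\operatorname{Im}k>0$. Define
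$$
A(z)=e^{ik\ell}\,\frac{\psi_+(x,z)}{\psi_+(y,z)}\cdot\frac{2ik\,\big(m_+(x,z)+m_-(x,z)\big)}{\big(m_+(y,z)+ik\big)\big(m_-(x,z)+ik\big)} .
$$

*Step 1: boundary values.* Since $h<\infty$ a.e., the boundary values of $m_\pm$ have positive imaginary parts for a.e. $k>0$. At real energy, $\operatorname{Im}(\bar ff^{[1]})$ is constant along each solution. Hence, at $z=k^2+i0$,
$$
\Big|\frac{\psi_+(x)}{\psi_+(y)}\Big|^2=\frac{\operatorname{Im}m_+(y)}{\operatorname{Im}m_+(x)} .
$$
Applying $|m+ik|^2\ge4k\operatorname{Im}m$ to the two factors $m_+(y)+ik$ and $m_-(x)+ik$, we obtain
$$
2\log|A(k^2+i0)|\le h(k;q)\quad\text{for a.e. }k.\tag{4.3}
$$

*Step 2: asymptotics.* We claim that
$$
\lim_{p\to\infty}2p\log|A(-p^2)|=\int_x^y(u^2+v).\tag{4.4}
$$
For a solution $f$ with $z=-p^2$, put $\alpha=pf-f^{[1]}$ and $\beta=pf+f^{[1]}$. Then (1.2) becomes
$$
\alpha'=-p\alpha+u\beta-\frac v{2p}(\alpha+\beta),\qquad \beta'=p\beta+u\alpha+\frac v{2p}(\alpha+\beta).\tag{4.5}
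$$
Set
$$
\rho_\pm(t)=\frac{p+m_\pm(t,-p^2)}{p-m_\pm(t,-p^2)} .
$$
Fix $\lambda<\lambda_1(q)$. For $-p^2<\lambda$ we have $m_\pm(t,-p^2)\le m_\pm(t,\lambda)$, and the right side is continuous in $t$. Hence $|\rho_\pm|\le2$ on $[x-1,y+1]$ for all large $p$.

Take $f=\psi_+$, so that $\rho:=\rho_+=\beta/\alpha$. By (4.5),
$$
\rho'=2p\rho+u(1-\rho^2)+\frac v{2p}(1+\rho)^2 .
$$
With $y_1=y+1$, it follows that
$$
\rho(t)=e^{-2p(y_1-t)}\rho(y_1)-\int_t^{y_1}e^{-2p(s-t)}\Big(u(1-\rho^2)+\frac v{2p}(1+\rho)^2\Big)ds .\tag{4.6}
$$
For every $M>0$ and $t\in[x,y_1]$,
$$
\int_t^{y_1}e^{-2p(s-t)}|u|\,ds\le\frac M{2p}+\frac{\|u1_{\{|u|>M\}}\|_{L^2(x,y_1)}}{2\sqrt p} .
$$
Thus $\rho=o(p^{-1/2})$ locally uniformly on $[x,y_1)$. By reflection, $\rho_-(x)=o(p^{-1/2})$ as well. By dominated convergence, $u(1-\rho^2)\to u$ in $L^2(x,y_1)$.

Now multiply (4.6) by $2p$. The first term tends to zero uniformly on $[x,y]$. The term containing $v$ has $L^2$ norm $O(p^{-1/2})$, by Young's inequality. Since the kernels $2pe^{-2ps}1_{\{s>0\}}$ form an approximate identity, we conclude that
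$$
2p\rho\to-u\quad\text{in }L^2(x,y).
$$

The definition of $A$ gives
$$
A(-p^2)=e^{-p\ell}\,\frac{\alpha(x)}{\alpha(y)}\,\big(1-\rho_+(x)\rho_-(x)\big).
$$
By the first equation in (4.5), therefore,
$$
2p\log A(-p^2)=2p\log\big(1-\rho_+(x)\rho_-(x)\big)+\int_x^y\big(-2p\rho\,u+v(1+\rho)\big).
$$
The first term tends to zero, and (4.4) follows.

*Step 3: a Jensen inequality.* Let $\theta(t,z)$ solve (1.2) with $\theta(x)=0$ and $\theta^{[1]}(x)=1$. The function $m_D=-\theta^{[1]}(y)/\theta(y)$ is Herglotz and is analytic on $(-\infty,\lambda_1(q))$. Constancy of the Wronskian of $\theta$ and $\psi_+$ gives
$$
\psi_+(x)/\psi_+(y)=-\theta(y)\big(m_+(y)+m_D\big).
$$
Hence $A=-\Theta F_0F_1F_2/(F_3F_4)$, where $\Theta=e^{ik\ell}\theta(y,k^2)$ and
$$
F_0=2ik,\qquad F_1=m_+(x)+m_-(x),\qquad F_2=m_+(y)+m_D,
$$
$$
F_3=m_+(y)+ik,\qquad F_4=m_-(x)+ik .
$$
All five $F_i$ are Herglotz functions of $z$.

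By Step 2, $m_+(x,-p^2)$, $m_+(y,-p^2)$ and $m_-(x,-p^2)$ are asymptotic to $-p$. By monotonicity, $m_D(-p^2)$ is bounded above for large $p$. So $F_0,F_1,F_2$ are analytic and negative near $-\infty$. Lemma 4.1 gives $\Delta_p(F_0F_1F_2)\le0$ for large $p$.

By (4.1), the Dirichlet operator on $(y,\infty)$ is bounded below by $-c^2$. So $m_+(y,\cdot)$ is analytic on $(-\infty,-c^2)$. For $\lambda<-c^2$, integrate (2.1) over $(y,\infty)$, with $g=\phi_R$ and with $\psi=\psi_+$ normalized by $\psi_+(y)=1$. For large $R$, (4.1) gives
$$
0\le\int_y^\infty\phi_R'^2\psi_+^2-m_+(y,\lambda).
$$
Letting $R\to\infty$ shows that $m_+(y,\lambda)\le0$. Thus $F_3$ is analytic and negative on $(-\infty,-c^2)$, and by symmetry so is $F_4$. Lemma 4.1 yields
$$
-\Delta_p(F_3F_4)\le2\log\frac{p+c}{p-c}.
$$

System (4.5) also holds with the complex parameter $-ik$ in place of $p$. Gronwall's inequality then gives, for $\operatorname{Im}k\ge0$ and $|k|\ge1$,
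$$
|\theta(y,k^2)|\le|k|^{-1}\exp\Big(\ell\operatorname{Im}k+\int_x^y(|u|+|v|)\Big).
$$
So $\Theta$ is an entire function of $k$ that is bounded in $\mathbb C_+$. It vanishes at $k=i\sigma_j$, where the $\sigma_j$ are the finitely many nonzero numbers $\kappa_j(q;(x,y))$. Divide $\Theta$ by the corresponding Blaschke product and apply the Poisson–Jensen inequality for bounded analytic functions. For large $p$ this gives $\Delta_p(\Theta)\le-\sum_j\log\frac{p+\sigma_j}{p-\sigma_j}$.

Combining these three bounds with (4.3), we get
$$
\log|A(-p^2)|\le\frac{Z(q)}{2p}-\sum_j\log\frac{p+\sigma_j}{p-\sigma_j}+2\log\frac{p+c}{p-c}.
$$
Multiply by $2p$, let $p\to\infty$, and use (4.4). This proves (4.2). ∎

**Corollary 4.3.** *For $q\in X$ we have $[q]=Z(q)-4K(q)$ and $Z(q)+4K(q)\le6N(q)$.*

*Proof.* Take a splitting in $L^2\times L^1$. On a half-line $J$ we have $\sup_J|f|^2\le2\|f\|_{L^2(J)}\|f'\|_{L^2(J)}$. Hence
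$$
\int_J\big(|f'|^2-W|f|^2\big)\ge-\Big(\int_JW\Big)^2\int_J|f|^2 .
$$
By (3.1), condition (4.1) holds for $(x,y)=(-R,R)$ with $c=\int_{|t|>R}W$. Letting $R\to\infty$ in (4.2) gives $[q]+4K(q)\le Z(q)$. The opposite inequality is (3.3).

Finally, by (3.2),
$$
Z+4K=\|u\|_2^2+\int v+8K\le\tfrac{29}5\|u\|_2^2+\int(v+6v_-)\le6\big(\|u\|_2^2+\|v\|_1\big).\qquad∎
$$

## 5. Removing the negative spectrum

For a finite measure $\mu\ge0$, (X2) and (3.3) give
$$
\mu(\mathbb R)\le4K(-\mu).\tag{5.1}
$$
For functions, this is the reverse Lieb–Thirring inequality of [GGM, Sc]. We now transfer it to arbitrary potentials.

**Proposition 5.1.** *Let $q\in H^{-1}_{\rm loc}(\mathbb R)$, and let $I$ be an open interval with $K(q;I)<\infty$. Then there are a measure $\mu\ge0$ on $I$ and a real $u\in L^2_{\rm loc}(I)$ such that*
$$
q=u'+u^2-\mu\ \text{ on }I,\qquad\mu(I)\le4K(q;I).
$$

*Proof.* By Lemma 2.1, it suffices to find $\mu\ge0$ with this mass bound such that $\mathfrak t_{q+\mu}\ge0$ on $H^1_c(I)$.

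*Bounded $I$.* Minimize $\mathfrak t_q[f]$ over real $f\in H^1_0(I)$ with $|f|\le1$. If $Q\in L^2(I)$ is a primitive of $q$, then on this set
$$
\mathfrak t_q[f]=\|f'\|_2^2-2\int_IQff'\ge\|f'\|_2^2-2\|Q\|_{L^2(I)}\|f'\|_2 .
$$
So a minimizing sequence has a subsequence that converges uniformly and weakly in $H^1_0$. Its limit $f$ is a minimizer. Replacing $f$ by $|f|$, we may assume $0\le f\le1$.

If the minimum is zero, then $\mathfrak t_q\ge0$ by homogeneity, and we take $\mu=0$. Otherwise $f\not\equiv0$.

For $0\le\varphi\in C_c^\infty(I)$, the function $f-t\varphi$ is admissible for small $t>0$. Hence $\mathfrak t_q(f,\varphi)\le0$, where $\mathfrak t_q(\cdot,\cdot)$ is the associated bilinear form. If $\varphi$ is supported in $\{f<1\}$, both signs of $t$ are allowed, and $\mathfrak t_q(f,\varphi)=0$. Thus there is a finite measure $\mu\ge0$, supported in the compact set $\{f=1\}\subset I$, such that
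$$
\mathfrak t_q(f,\varphi)=-\int\varphi\,d\mu\qquad\text{for all }\varphi\in H^1_0(I).
$$
Since $f\mu=\mu$, this says that $-f''+(q+\mu)f=0$ on $I$. By Lemma 2.1, $\mathfrak t_{q+\mu}\ge0$ on $H^1_c(I)$.

It remains to bound the mass. For real $g\in H^1_c(\mathbb R)$ we have $fg\in H^1_0(I)$ and $\|fg\|_2\le\|g\|_2$. Moreover,
$$
\mathfrak t_q[fg]=\int_If^2g'^2+\mathfrak t_q(f,fg^2)=\int_If^2g'^2-\int g^2\,d\mu\le\mathfrak t_{-\mu}[g].
$$
Suppose that $\mathfrak t_{-\mu}[g]\le-s^2\|g\|_2^2$ on a $j$-dimensional space, where $s>0$. On this space the map $g\mapsto fg$ is injective, since $\mathfrak t_q[fg]<0$ for $g\ne0$. Also $\mathfrak t_q[fg]\le-s^2\|fg\|_2^2$ there. By min–max, $\kappa_j(-\mu)\le\kappa_j(q;I)$ for every $j$. Now (5.1) gives $\mu(I)\le4K(q;I)$.

*Unbounded $I$.* Take bounded intervals $I_n\uparrow I$ and the corresponding measures $\mu_n$. Their masses are at most $4K(q;I)$. A subsequence therefore converges vaguely on $I$ to a measure $\mu\ge0$ with the same bound. For $g\in H^1_c(I)$, the inequality $\mathfrak t_q[g]+\int|g|^2d\mu_n\ge0$ holds for large $n$ and passes to the limit. ∎

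We will use this decomposition through the identity
$$
\langle q,g^2\rangle=\|ug-g'\|_2^2-\|g'\|_2^2-\int g^2\,d\mu,\tag{5.2}
$$
valid for real $g\in C_c^\infty(I)$.

## 6. Proofs of Theorems 1 and 2

Let $q$ be semibounded. We first draw one consequence from each finiteness assumption.

**Suppose $K(q)<\infty$.** Apply Proposition 5.1 with $I=\mathbb R$, and take $g=\phi_R$ in (5.2). Since $\|\phi_R'\|_2\to0$, the limit $[q]$ exists, and
$$
[q]=\|u\|_2^2-\mu(\mathbb R)\in(-\infty,\infty],\qquad\mu(\mathbb R)\le4K(q).\tag{6.1}
$$

**Suppose $Z(q)<\infty$.** Put $c=\kappa_1(q)$. By Lemma 2.1, $q=w'+w^2-c^2$ with $w\in L^2_{\rm loc}$. The splitting $(w,-c^2)$ trivially satisfies (4.1) for all $x<y$. Hence
$$
\int_{-t}^t(w^2-c^2)\le Z(q)+8c-4K(q;(-t,t))\qquad(t>0).
$$
In particular $\int_{-t}^tw^2=O(t)$ as $t\to\infty$. By Cauchy–Schwarz, $\langle w',\phi_R^2\rangle=-\int w\,(\phi_R^2)'$ is then bounded for $R\ge1$. Applying (1.4) to $w^2-c^2$, we obtain a constant $C$ such that
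$$
\langle q,\phi_R^2\rangle\le C-4K(q;(-R,R))\qquad(R\ge1).\tag{6.2}
$$

*Proof of Theorem 1.* There are three cases.

* If $Z<\infty$ and $K=\infty$, then (6.2) gives $[q]=-\infty$.
* If $Z<\infty$ and $K<\infty$, then (6.1) and (6.2) force $u\in L^2$. By (X2), $q=u'+u^2-\mu\in X$, and Corollary 4.3 applies.
* If $Z=\infty$ and $K<\infty$, then $q\notin X$ by (3.3). Hence $u\notin L^2$, and (6.1) gives $[q]=+\infty$. ∎

*Proof of Theorem 2.* If $q\in X$, then $K$ and $Z$ are finite by (3.2) and (3.3). The converse is the second case above. In that case (6.1) and the trace formula give
$$
\|u\|_2^2=Z(q)-4K(q)+\mu(\mathbb R)\le Z(q),
$$
which proves (1.6).

The right inequality in (1.5) is part of Corollary 4.3. For the left one, write $\mu=g'+w$ as in (X2). Then $(u-g,\ 2ug-g^2-w)$ is a splitting of $q$. Letting $\|g\|_2\to0$ gives
$$
N(q)\le\|u\|_2^2+\mu(\mathbb R)\le Z(q)+4K(q).\qquad∎
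$$

*Optimality of the constants.* Every representation $q=u'+u^2-\mu$ with $u\in L^2$ and finite $\mu\ge0$ satisfies $\|u\|_2^2-\mu(\mathbb R)=Z-4K$. For a nonzero $0\le q\in L^1$ we have $K=0$, which forces $\|u\|_2^2\ge Z>0$. For $q=-2\operatorname{sech}^2x$ we have $Z=0$, which forces $\mu(\mathbb R)\ge4K>0$. In both examples $N(q)\ge|[q]|=Z+4K$.

## 7. Proof of Theorem 3

**(1)⇒(2).** Convergence in $H^{-1}_{\rm loc}$ is clear, and Lemma 3.1 handles the eigenvalues. It remains to treat $h$.

Choose splittings $(u_n,v_n)\to(u,v)$ in $L^2\times L^1$, and fix $R>0$. Let $q^-,q^0,q^+$ be the potentials with splittings $(u1_J,v1_J)$ for $J=(-\infty,-R)$, $(-R,R)$, $(R,\infty)$, respectively. Define $q_n^-,q_n^0,q_n^+$ likewise.

For $k>0$, let $M$ be the real Möbius map that transports $f^{[1]}/f$ from $R$ to $-R$ at energy $k^2$. Put $a=m_+(R,k^2+i0)$ and $b=-\overline{m_-(-R,k^2+i0)}$. The free Weyl functions equal $ik$, so (2.2) gives, for a.e. $k$,
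$$
\sqrt{h(k;q)}=D(Ma,b),\qquad\sqrt{h(k;q^0)}=D(M(ik),ik),
$$
$$
\sqrt{h(k;q^+)}=D(a,ik),\qquad\sqrt{h(k;q^-)}=D(ik,b).
$$
Since $M$ is an isometry for $D$,
$$
\big|\sqrt{h(k;q)}-\sqrt{h(k;q^0)}\big|\le\sqrt{h(k;q^+)}+\sqrt{h(k;q^-)} .
$$
Applying (1.5) to $q^\pm$, we get
$$
\big\|\sqrt{h(\cdot\,;q)}-\sqrt{h(\cdot\,;q^0)}\big\|_2\le2\Big(6\pi\int_{|x|>R}(u^2+|v|)\Big)^{1/2}.\tag{7.1}
$$
The same bound holds for each $q_n$, and its right side tends to zero as $R\to\infty$, uniformly in $n$.

For fixed $R$ the transfer matrices on $[-R,R]$ converge, so $h(k;q_n^0)\to h(k;q^0)$ for $k\ne0$. Since $q_n^0\to q^0$ in $X$, the trace formula and Lemma 3.1 give $Z(q_n^0)\to Z(q^0)$. As in [HM], the Riesz–Scheffé lemma now yields $h(\cdot\,;q_n^0)\to h(\cdot\,;q^0)$ in $L^1$. Their square roots therefore converge in $L^2$.

Together with (7.1), this shows that $\sqrt{h(\cdot\,;q_n)}\to\sqrt{h(\cdot\,;q)}$ in $L^2$. Hence $h(\cdot\,;q_n)\to h(\cdot\,;q)$ in $L^1$.

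**(2)⇒(3)** is immediate.

**(3)⇒(1).** By Lemma 3.2 and Fatou's lemma, $K$ and $Z$ are both lower semicontinuous along the sequence. Since $Z+4K$ converges, we have $K(q_n)\to K(q)$ and $Z(q_n)\to Z(q)$. By the trace formula, $[q_n]\to[q]$.

Let $\chi=1-\phi_R$, $I=(-R/2,R/2)$ and $\Omega=\{|x|>R/2\}$. Write $q=u'+w$ with $u\in L^2$ and $w\in L^1$. Then
$$
\chi^2q=(\chi^2u)'-2\chi\chi'u+\chi^2w,
$$
which tends to zero in $X$ as $R\to\infty$. Given $\varepsilon>0$, fix $R$ so large that
$$
\|\chi^2q\|_X<\varepsilon,\qquad\|\chi'\|_2^2<\varepsilon,\qquad K(q;I)>K(q)-\varepsilon .
$$

By (2.3) and Lemma 3.2, for large $n$,
$$
K(q_n;\Omega)\le K(q_n)-K(q_n;I)<\varepsilon .
$$
Apply Proposition 5.1 to the two components of $\Omega$. This gives $q_n=u_n'+u_n^2-\mu_n$ on $\Omega$, with $\mu_n(\Omega)<4\varepsilon$.

By (X3), $(1-\chi^2)q_n\to(1-\chi^2)q$ in $X$. Since $[q_n]\to[q]$, it follows that $[\chi^2q_n]\to[\chi^2q]$. Thus $[\chi^2q_n]<\varepsilon$ for large $n$.

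Use (5.2) for $q_n$ on $\Omega$ with $g=\chi\phi_L$, and let $L\to\infty$. Fatou's lemma gives
$$
\|\chi u_n-\chi'\|_2^2\le[\chi^2q_n]+\|\chi'\|_2^2+\mu_n(\Omega)<6\varepsilon .
$$
Hence $\|\chi u_n\|_2\le4\sqrt\varepsilon$. From
$$
\chi^2q_n=(\chi^2u_n)'-2\chi'\chi u_n+\chi^2u_n^2-\chi^2\mu_n
$$
and (X2), we obtain $\|\chi^2q_n\|_X\le4\sqrt\varepsilon+28\varepsilon$. Therefore
$$
\limsup_n\|q_n-q\|_X\le4\sqrt\varepsilon+29\varepsilon .
$$
Since $\varepsilon$ was arbitrary, $q_n\to q$ in $X$. ∎

## 8. Proof of Corollary 4

Killip and Vişan [KV] proved that the KdV solution map extends from Schwartz space to a jointly continuous map $\Phi:\mathbb R\times H^{-1}(\mathbb R)\to H^{-1}(\mathbb R)$. By density, $\Phi$ has the group property. It is classical that Schwartz solutions conserve each $\kappa_j$ and the function $h$ [ZF]. Every $H^{-1}$ potential is infinitesimally form bounded, hence semibounded.

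Let $q\in X$, and choose $q_n\in C_c^\infty$ converging to $q$ in $X$. Then $\Phi(t,q_n)\to q(t):=\Phi(t,q)$ in $H^{-1}$. By Lemma 3.2, conservation for $q_n$, and Theorem 3,
$$
\kappa_j(q(t))\le\kappa_j(q),\qquad\int_Bh(k;q(t))\,dk\le\int_Bh(k;q)\,dk
$$
for all $j$ and all Borel sets $B$. Theorem 2 gives $q(t)\in X$.

The same argument, applied to $q(t)$ and time $-t$, gives the opposite inequalities. So $\kappa_j$ and $h$ are conserved, and by Theorem 1 so is $[q]$.

Finally, let $(t_n,q_n)\to(t,q)$ in $\mathbb R\times X$. Then $\Phi(t_n,q_n)\to\Phi(t,q)$ in $H^{-1}$. The corresponding values of $Z+4K$ converge, by conservation and the implication (1)⇒(3) of Theorem 3. The implication (3)⇒(1) now gives convergence in $X$. ∎
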